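\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}_\Delta}
\newcommand{\T}{\mathscr{T}_\zeta}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\bm{X}}
\newcommand{\x}{\bm{x}}
\newcommand{\bv}{\bm{v}}
\newcommand{\h}{\bm{h}}
\newcommand{\bH}{\bm{H}}
\newcommand{\Sg}{\bm{\Sigma}^\star}
\newcommand{\ts}{\bm{\theta}^\star}
\newcommand{\that}{\widehat{\bm{\theta}}}
\newcommand{\Ts}{\bm{\Theta}^\star}
\newcommand{\yd}{\dot{\bm{y}}}
\newcommand{\yt}{\widetilde{\bm{y}}}
\newcommand{\et}{\widetilde{\bm{\epsilon}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

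\title{Quantized Heavy-tailed Data Revisited: An Elementary Proof of
(Near) Minimax Rates and Uniform Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ng and Wang showed that heavy-tailed data can be truncated, dithered and
quantized without losing near minimax estimation rates. We give one short proof
of both their non-uniform and their uniform guarantee for compressed sensing
with sub-Gaussian covariates and heavy-tailed noise. It needs only scalar tail
bounds and union bounds. The quantizer is monotone, so shifting its input
replaces the usual analysis of its discontinuities. The truncation affects only
logarithmically many responses for each signal, so the Cauchy--Schwarz
inequality replaces both the bias estimates and the concentration of product
processes. The proof also shows that noise of finite variance suffices, and
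that the regularized Lasso achieves uniform recovery. For completeness, we add
brief proofs of the rates for covariance estimation, heavy-tailed covariates
and matrix completion.
\end{abstract}

\section{Introduction}

Data with few finite moments contain outliers, and data stored or sent at low
precision contain rounding errors. Each difficulty has a classical remedy:
truncation limits the influence of an outlier, and a random dither makes the
rounding error zero-mean. Chen, Ng and Wang \cite{CNW} combined the two and
proved that the resulting data still yield near minimax estimators.

Their leading example is the recovery of an $s$-sparse $\ts\in\R^d$ from $n$
quantized responses with heavy-tailed noise. For a fixed signal, the Lasso has
error $O(\sqrt{s\log d/n})$ \cite[Thm.~5]{CNW}. Up to a logarithmic factor, the
same rate holds for all bounded sparse signals simultaneously
\cite[Thm.~13]{CNW}; this is the result with the longest proof in that paper.
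We take this guarantee, in both forms, as the main theorem and give an
elementary proof of it.

\subsection{Related Works and Our Contributions}

\subsubsection{Uniform Recovery under Dithered Quantization}

For a fixed signal, the quantization noise has independent, bounded, zero-mean
entries and is easy to handle \cite{TR}. Uniformity is harder because this noise
is discontinuous in the signal. Xu and Jacques \cite{XJ} overcame this by a
covering argument. Its adaptation in \cite{CNW} counts the measurements that lie
near a jump of the quantizer, and those that move far when the signal is
replaced by a net point. Chen, Liu, Ding and Ng \cite{CLDN} developed this
approach into a general quantized product embedding. A second approach
approximates the quantizer by Lipschitz functions and bounds the resulting
product processes \cite{GS,CSNL}. Recently, Abdalla, Balan and Chen \cite{ABC}
treated general piecewise Lipschitz links under Gaussian design, again by
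controlling how often a measurement is close to a jump. These other works cover
many models that we do not consider. For the heavy-tailed theorem, the only
earlier proof we know is the one in \cite{CNW}.

\smallskip\noindent\textbf{Our Contribution.}
Our proof never locates or counts the jumps. We move each input of the quantizer
slightly in the unfavourable direction. By monotonicity, the quantization noise
at the shifted input controls the noise at all nearby inputs
(Lemma~\ref{lem:shift}). It is also still exactly zero-mean, so Hoeffding's
inequality finishes the argument. This is a form of the classical bracketing of
monotone functions. In quantization, the closest ideas we know are the softened
distances of Plan and Vershynin \cite{PVt} and Jacques \cite{J}, which shift
thresholds to prove embedding results.

\subsubsection{Truncation of Heavy-Tailed Responses}

Following Fan, Wang and Zhu \cite{FWZ}, the analysis in \cite{CNW} splits the
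effect of truncation into a bias and several centered processes. To bound these
uniformly, it subtracts the truncated noise and applies Mendelson's theorem on
product processes \cite{M}, which rests on generic chaining.

\smallskip\noindent\textbf{Our Contribution.}
We keep from \cite{CNW} the idea of subtracting the truncated noise, but we
subtract the clean measurement as well. For every signal, the remainder has only
$O(\log d)$ non-zero entries. It can therefore be bounded in absolute value,
with no centering and hence no bias term. Counting the samples changed by
truncation is familiar from the analysis of trimmed means \cite{LM}.

\subsection{Outline}

Section~\ref{sec:pre} fixes notation and lists the tools. The main theorem is
stated in Section~\ref{sec:main} and proved in Appendix~\ref{app:main}.
Section~\ref{sec:other} and Appendix~\ref{app:other} cover the other rates in
\cite[Sect.~3]{CNW} and are not needed for the main theorem.
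Section~\ref{sec:end} concludes. No result of \cite{CNW} is used in our proofs.

\section{Preliminaries}\label{sec:pre}

1) Throughout, $d\ge2$, $s\in\{1,\dots,d\}$, $\Delta>0$ and $\delta\ge1$. We
write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also
$B\lesssim A$. Constants are absolute, except that they may depend on the
constants chosen in the tuning parameters.

2) The truncation and the quantizer are
\[
\T(a)=\sgn(a)\min\{|a|,\zeta\},\qquad
\Q(a)=\Delta\big(\lfloor a/\Delta\rfloor+\tfrac12\big).
\]
These maps and $\sgn$ act on vectors entry by entry.

3) For $\bv\in\R^d$, let $\|\bv\|_{(s)}=\|\bv\|_2+\|\bv\|_1/\sqrt s$. If $\bv$
is $s$-sparse, then $\|\bv\|_{(s)}\le2\|\bv\|_2$.

4) The operator, Frobenius, nuclear and entrywise maximum norms of a matrix are
$\|\cdot\|_{op}$, $\|\cdot\|_F$, $\|\cdot\|_{nu}$ and $\|\cdot\|_\infty$. The
matrix $\X_J$ consists of the rows of $\X$ indexed by $J$.

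\subsection{High-Dimensional Statistics}

For $p=1,2$, let $\|Z\|_{\psi_p}=\inf\{K>0:\E\exp(|Z|^p/K^p)\le2\}$, and let
$\|\x\|_{\psi_2}=\sup_{\|\bv\|_2=1}\|\x^\top\bv\|_{\psi_2}$. Recall that
$\E Z^2\le\|Z\|_{\psi_2}^2$ and
$\|ZZ'\|_{\psi_1}\le\|Z\|_{\psi_2}\|Z'\|_{\psi_2}$. The main proof uses three
textbook facts \cite[Chs.~2 and 4]{V}. In them, $Z_1,\dots,Z_n$ are independent,
$\bm b\in\R^n$ is fixed, and $z>0$.

1) \emph{Hoeffding's inequality.} Let the $Z_k$ be zero-mean. If each takes
values in an interval of length $\Delta$, then
$\PP(\sum_kb_kZ_k>\Delta\|\bm b\|_2\sqrt z)\le e^{-2z}$. If instead
$\|Z_k\|_{\psi_2}\le\sigma$, then
$\PP(|\sum_kb_kZ_k|>C\sigma\|\bm b\|_2\sqrt z)\le2e^{-z}$.

2) \emph{Bernstein's inequality.} If $\|Z_k\|_{\psi_1}\le K$, then
$|\sum_k(Z_k-\E Z_k)|\lesssim K(\sqrt{nz}+z)$ with probability at least
$1-2e^{-z}$.

3) \emph{Volumetric bound.} A subset of a Euclidean ball of radius $R$ in $\R^s$
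contains a $\rho$-net of itself with at most $(1+2R/\rho)^s$ points.

\subsection{Dithered Uniform Quantization}\label{sec:dither}

For a dither $\tau$, the quantization noise at input $a$ is
$\xi(a)=\Q(a+\tau)-a$. For a vector of i.i.d.\ dithers we write
$\bm\xi(\bm a)=\Q(\bm a+\bm\tau)-\bm a$. Dithers are always independent of the
data. The following properties are classical \cite{GrS}.

1) A \emph{uniform dither} is uniform on $[-\frac\Delta2,\frac\Delta2]$. Write
$a=\Delta(j+p+\frac12)$ with $j\in\mathbb Z$ and $p\in[0,1)$. Then
$\lfloor(a+\tau)/\Delta\rfloor$ is $j+1$ with probability $p$, and $j$
otherwise. So for \emph{every} fixed $a$, the noise $\xi(a)$ is zero-mean and
lies in an interval of length $\Delta$.

2) A \emph{triangular dither}, needed only in Section~\ref{sec:other}, is a sum
$\tau'+\tau''$ of two independent uniform dithers. Given $\tau'$, the noise has
mean $\tau'$ and variance $\Delta^2p(1-p)$, where $p=p(a+\tau')$ is uniformly
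distributed on $[0,1)$. Hence $\E\xi(a)=0$ and
$\E\xi(a)^2=\frac{\Delta^2}{12}+\frac{\Delta^2}6=\frac{\Delta^2}4$. Also
$|\xi(a)|\le\frac32\Delta$.

\section{(Near) Minimax Rate and Uniform Recovery in Quantized Compressed
Sensing}\label{sec:main}

Let the rows $\x_k^\top$ of $\X\in\R^{n\times d}$ be i.i.d.\ and zero-mean, with
$\|\x_k\|_{\psi_2}\le\sigma$. Suppose that the eigenvalues of
$\Sg=\E\x_k\x_k^\top$ lie in $[\kappa_0,\kappa_1]$ with $\kappa_0>0$; they are
automatically at most $\sigma^2$. Let $\bm\epsilon\in\R^n$ be independent of
$\X$ with i.i.d.\ entries, and let $\bm\tau$ be a uniform dither. A signal $\ts$
produces the data and the loss
\[
\yt=\T(\X\ts+\bm\epsilon),\qquad \yd=\Q(\yt+\bm\tau),\qquad
\mathcal L(\bm\theta)=\frac1{2n}\|\yd-\X\bm\theta\|_2^2 .
\]
We treat every estimator $\that$ satisfying
\begin{equation}\label{eq:opt}
\mathcal L(\that)+\lambda\|\that\|_1\le\mathcal L(\ts)+\lambda\|\ts\|_1 .
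\end{equation}
This includes the \emph{regularized Lasso}, which minimizes
$\mathcal L+\lambda\|\cdot\|_1$. The \emph{constrained Lasso}, which minimizes
$\mathcal L$ subject to $\|\bm\theta\|_1\le\|\ts\|_1$, satisfies \eqref{eq:opt}
for every $\lambda\ge0$.

\begin{theorem}[Non-Uniform and Uniform Recovery]\label{thm:main}
Let $m,R>0$, and let $\mathcal K$ be the set of $s$-sparse $\bm\theta$ with
$\|\bm\theta\|_2\le R$ and $\bm\theta^\top\Sg\bm\theta\le m^2$. For a
sufficiently large constant $C$, suppose that
\[
\E\epsilon_k^2\le m^2,\qquad
\zeta\asymp m\sqrt{\frac n{\delta\log d}},\qquad
n\ge C\frac{\sigma^4}{\kappa_0^2}\,\delta s\log\frac{ed}s,
\]
and that
\[
\lambda\ge\lambda_0:=C\sigma\left[(m+\sigma R)\sqrt{\frac{\delta\log d}n}
+\Delta\sqrt{\frac{\delta\log W}n}\,\right].
\]
Then with probability at least $1-5d^{-\delta}$, every $\that$ satisfying
\eqref{eq:opt} obeys
\begin{equation}\label{eq:err}
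\|\that-\ts\|_2\le\frac{10\lambda\sqrt s}{\kappa_0},\qquad
\|\that-\ts\|_1\le\frac{50\lambda s}{\kappa_0}.
\end{equation}
This holds
\begin{itemize}
\item[\rm(a)] for a fixed $\ts\in\mathcal K$, with $W=\frac{ed}s$;
\item[\rm(b)] for all $\ts\in\mathcal K$ on one draw of
$(\X,\bm\epsilon,\bm\tau)$, with
$W=\frac{ed}s\big(1+\frac{2R\sqrt{\kappa_1}\,n}{\Delta\delta s}\big)$.
\end{itemize}
\end{theorem}

Substituting values of $(m,R)$ gives the two guarantees of \cite{CNW}. Their
failure probabilities there are multiples of $d^{1-\delta}$, so our convention
$\delta\ge1$ loses nothing.

\begin{cor}[{\cite[Thm.~5]{CNW}}]\label{cor:fixed}
Fix an $s$-sparse $\ts$ with $\E|\x_k^\top\ts+\epsilon_k|^{2l}\le M$ for some
$l\ge1$. Let
\[
\zeta\asymp\sqrt{\frac{nM^{1/l}}{\delta\log d}},\qquad
\lambda=C_1\frac{\sigma^2}{\sqrt{\kappa_0}}\big(\Delta+M^{\frac1{2l}}\big)
\sqrt{\frac{\delta\log d}n},
\]
with $C_1$ sufficiently large. If $n\ge C(\kappa_0,\sigma)\,\delta s\log d$,
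then with probability at least $1-5d^{-\delta}$ the regularized Lasso satisfies
\[
\|\that-\ts\|_2+\frac{\|\that-\ts\|_1}{\sqrt s}\lesssim
\frac{\sigma^2(\Delta+M^{1/(2l)})}{\kappa_0^{3/2}}\sqrt{\frac{\delta s\log d}n}.
\]
\end{cor}

\begin{cor}[{\cite[Thm.~13]{CNW}}]\label{cor:unif}
Let $R_0$ be an absolute constant, let $\E|\epsilon_k|^{2l}\le M$ for some
$l\ge1$, and let\footnote{As in \cite{CNW}, whose proof uses it in Step 2.4.1,
it is understood that $\log\mathscr W\gtrsim\log(ed/s)$. Some convention is
needed because $\log\mathscr W<0$ for very large $\Delta$. This one excludes
nothing informative: if $n\ge\delta s$ and $e\le\mathscr W<ed/s$, then
$\Delta^2\gtrsim\kappa_1(n/\delta s)^3$, so the stated bound is at least of
constant order, which the estimator $\bm0$ already achieves.
Theorem~\ref{thm:main} needs no such convention.}
\[
\zeta\asymp\sqrt{\frac{n(M^{1/l}+\sigma^2)}{\delta\log d}},\qquad
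\mathscr W=\frac{\kappa_1d^2n^3}{\Delta^2s^5\delta^3}.
\]
If $n\ge C(\kappa_0,\sigma)\,\delta s\log\mathscr W$, then with probability at
least $1-5d^{-\delta}$, simultaneously for all $s$-sparse $\ts$ with
$\|\ts\|_2\le R_0$, the constrained Lasso satisfies
\[
\|\that-\ts\|_2+\frac{\|\that-\ts\|_1}{\sqrt s}\lesssim
\frac{\sigma(\sigma+M^{1/(2l)})}{\kappa_0}\sqrt{\frac{\delta s\log d}n}
+\frac{\sigma\Delta}{\kappa_0}\sqrt{\frac{\delta s\log\mathscr W}n}.
\]
\end{cor}

As usual for the Lasso, the task is to bound $\ip{\yd-\X\ts}{\X\bv}$. Put
$\et=\T(\bm\epsilon)$ and $\bm r=\yt-\X\ts-\et$, so that
\begin{equation}\label{eq:dec}
\yd-\X\ts=\et+\bm r+\bm\xi(\yt).
\end{equation}
The first term is independent of $\X$ and does not involve the signal. The
second is supported on $O(\delta\log d)$ entries. The third is handled by the
following deterministic inequality.

\begin{lem}[Shifting the Input]\label{lem:shift}
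For every value of the dither, all $\bm a,\bm a',\bm b\in\R^n$ and all $\eta>0$,
\[
\ip{\bm\xi(\bm a)}{\bm b}\le\ip{\bm\xi(\bm a'+\eta\sgn\bm b)}{\bm b}
+\|\bm b\|_2\Big(2\eta\sqrt n+\frac\Delta\eta\|\bm a-\bm a'\|_2\Big).
\]
\end{lem}

\begin{rem}[Comparison with \cite{CNW}]
The original proof of Corollary~\ref{cor:unif} invokes three results based on
generic chaining: the product process inequality \cite{M}, the matrix deviation
inequality \cite{LMPV}, and Talagrand's comparison theorem. It also needs moment
and bias estimates for the truncated responses, and a count of the measurements
near a jump. None of these appears in our proof. The conclusion is slightly
stronger too. It allows $l=1$ where \cite{CNW} requires $l>1$, and
Theorem~\ref{thm:main}(b) covers the regularized Lasso, which does not need to
know $\|\ts\|_1$.
\end{rem}

\section{Other (Near) Minimax Error Rates}\label{sec:other}

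For completeness, we also prove the other rates in \cite[Sect.~3]{CNW}, still
with $\delta\ge1$. Our claims here are more modest. The bias and variance
computations are essentially those of \cite{CNW,FWZ}, and only the two steps
indicated below are simplified. In this section and
Appendix~\ref{app:other}, we set $\beta=\sqrt{\delta\log d/n}$, and $C_1$
denotes a sufficiently large constant.

\subsection{Quantized Covariance Matrix Estimation}

Let $\x_1,\dots,\x_n\in\R^d$ be i.i.d.\ and zero-mean with covariance $\Sg$.
Truncate $\x_k$ to $\widetilde\x_k$ as specified below, and let
$\dot\x_k=\Q(\widetilde\x_k+\bm\tau_k)$ with triangular dither. Put
$\widehat{\bm\Sigma}=\frac1n\sum_k\dot\x_k\dot\x_k^\top-\frac{\Delta^2}4\bm I_d$
and $\mathscr L=\sqrt M+\Delta^2$.

\begin{theorem}[{\cite[Thms.~2--4]{CNW}}]\label{thm:cov}
Each of the following holds with probability at least $1-d^{-\delta}$.
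\begin{itemize}
\item[\rm(a)] Suppose that $\max_i\E x_{ki}^4\le M$, $n\gtrsim\delta\log d$, and
$\widetilde\x_k=\T(\x_k)$ with $\zeta^2\asymp\sqrt M/\beta$. Then
$\|\widehat{\bm\Sigma}-\Sg\|_\infty\lesssim\mathscr L\beta$.
\item[\rm(b)] Suppose that $\E(\bv^\top\x_k)^4\le M$ for all unit $\bv$,
$n\gtrsim\delta d\log d$, and $\widetilde\x_k=\x_k\min\{1,\zeta/\|\x_k\|_4\}$
with $\zeta^2\asymp\mathscr L/\beta$. Then
$\|\widehat{\bm\Sigma}-\Sg\|_{op}\lesssim\mathscr L\beta\sqrt d$.
\item[\rm(c)] In {\rm(a)}, let $\Sg$ have $s$-sparse columns. Obtain
$\widehat{\bm\Sigma}_s$ from $\widehat{\bm\Sigma}$ by zeroing the entries of
magnitude below $\mu=C_1\mathscr L\beta$. Then
$\|\widehat{\bm\Sigma}_s-\Sg\|_{op}\lesssim\mathscr Ls\beta$.
\end{itemize}
\end{theorem}

For (c), we replace the moment computation of \cite{CNW} by the standard
deterministic argument for thresholding (e.g., \cite[Sect.~6.5]{W}).

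\subsection{Quantized Compressed Sensing with Heavy-Tailed Covariate}

\begin{theorem}[{\cite[Thm.~6]{CNW}}]\label{thm:ht}
In Section~\ref{sec:main}, replace sub-Gaussianity by
$\max_i\E x_{ki}^4\le M$. Fix an $s$-sparse $\ts$ with
$\E(\x_k^\top\ts+\epsilon_k)^4\le M$ and $\|\ts\|_1\le R$, where $R\ge1$. Let
$\zeta^2,\zeta_x^2\asymp\sqrt M/\beta$, and use
$\widetilde\X=\mathscr T_{\zeta_x}(\X)$ in place of $\X$ in the loss
$\mathcal L$. If $\lambda=C_1(R\sqrt M+\Delta^2)\beta$ and
$n\ge C_1M\kappa_0^{-2}\delta s^2\log d$, then the regularized Lasso satisfies
\eqref{eq:err} with probability at least $1-2d^{-\delta}$.
\end{theorem}

The normalization $R\ge1$ is implicit in the proof in \cite{CNW}.

\subsection{Quantized Matrix Completion}

Let $\Ts\in\R^{d\times d}$ have rank at most $r\le d$, with
$\|\Ts\|_\infty\le\alpha$. Let $\X_1,\dots,\X_n$ be i.i.d.\ uniform on
$\{\bm e_i\bm e_j^\top\}_{i,j\le d}$, and let $y_k=\ip{\X_k}{\Ts}+\epsilon_k$
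with i.i.d.\ zero-mean noise independent of the $\X_k$. From
$\dot y_k=\Q(\T(y_k)+\tau_k)$ with uniform dither, define
\[
\widehat{\bm\Theta}\in\mathop{\arg\min}_{\|\bm\Theta\|_\infty\le\alpha}\
\frac1{2n}\sum_{k=1}^n(\dot y_k-\ip{\X_k}{\bm\Theta})^2
+\lambda\|\bm\Theta\|_{nu}.
\]

\begin{theorem}[{\cite[Thms.~7--8]{CNW}}]\label{thm:mc}
Let $\delta d\log d\lesssim n\lesssim\delta r^2d^2\log d$ and
$\lambda=C_1K\beta/\sqrt d$, where either
\begin{itemize}
\item[\rm(a)] $\|\epsilon_k\|_{\psi_1}\le\sigma$, $\zeta=\infty$ and
$K=\sigma+\Delta$; or
\item[\rm(b)] $\E\epsilon_k^2\le M$, $\zeta\asymp(\alpha+\sqrt M)/(\beta\sqrt d)$
and $K=\alpha+\sqrt M+\Delta$.
\end{itemize}
Then with probability at least $1-2d^{-\delta}$, the error
$\bH=\widehat{\bm\Theta}-\Ts$ satisfies
$\|\bH\|_F/d\lesssim(\alpha+K)\beta\sqrt{rd}$ and
$\|\bH\|_{nu}\le6\sqrt r\|\bH\|_F$.
\end{theorem}

The proof in \cite{CNW} imports a restricted strong convexity lemma and then
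distinguishes three cases. We prove what is needed directly, by symmetrization
and contraction as in \cite{K}. Keeping the penalty inside the supremum, in the
spirit of offset Rademacher complexities \cite{LRS}, lets Markov's inequality
replace concentration and peeling.

\section{Concluding Remarks}\label{sec:end}

Uniform recovery from truncated and quantized responses follows from two
elementary observations: the truncation changes few responses, and the dithered
quantizer is monotone and unbiased at every input. The argument uses the small
covering numbers of sparse vectors, so it does not replace Gaussian width
methods for general signal sets. We have not revisited the results on covariate
quantization \cite[Thms.~9--12]{CNW}.

\appendix

\section{Proofs in Section \ref{sec:main}}\label{app:main}

\subsection{Deterministic Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
For scalars $a,a'$ and $\omega=\pm1$, we claim that
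\[
\omega\,\xi(a)\le\omega\,\xi(a'+\omega\eta)+2\eta+\frac\Delta\eta|a-a'|.
\]
If $|a-a'|\le\eta$, monotonicity gives
$\omega\Q(a+\tau)\le\omega\Q(a'+\omega\eta+\tau)$, and the two inputs differ by
at most $2\eta$. If $|a-a'|>\eta$, the last term exceeds $\Delta$, while all
values of $\xi(\cdot)$ lie in $[\tau-\frac\Delta2,\tau+\frac\Delta2]$. This
proves the claim. Apply it to the $k$-th entries with $\omega=\sgn b_k$,
multiply by $|b_k|$, sum over $k$, and use Cauchy--Schwarz.
\end{proof}

The next two lemmas are standard (cf.\ \cite{PVl} and \cite{BRT}, respectively).

\begin{lem}\label{lem:net}
There is a set $\N$ of at most $(5ed/s)^s$ $s$-sparse vectors in the Euclidean
unit ball such that $p(\bv)\le2\|\bv\|_{(s)}\max_{\N}p$ for every seminorm $p$
on $\R^d$ and every $\bv\in\R^d$.
\end{lem}

\begin{proof}
Let $\N$ be the union, over all supports of size $s$, of $\frac12$-nets of the
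corresponding unit balls. The maximum $P$ of $p$ over these balls satisfies
$P\le\max_\N p+P/2$. Split $\bv$ into blocks $\bv_1,\bv_2,\dots$ of $s$ entries,
in decreasing order of magnitude. Since
$\|\bv_{j+1}\|_2\le\|\bv_j\|_1/\sqrt s$, we get
$p(\bv)\le P\sum_j\|\bv_j\|_2\le P\|\bv\|_{(s)}$.
\end{proof}

\begin{lem}\label{lem:lasso}
Let $\ts$ be $s$-sparse and $\lambda>0$. Then \eqref{eq:opt} implies
\eqref{eq:err}, provided that for all $\bv\in\R^d$,
\begin{align}
\big|\tfrac1n\|\X\bv\|_2^2-\bv^\top\Sg\bv\big|
&\le\tfrac{\kappa_0}{72}\|\bv\|_{(s)}^2,\label{eq:re}\\
\tfrac1n|\ip{\yd-\X\ts}{\X\bv}|
&\le\tfrac{\lambda\sqrt s}2\|\bv\|_{(s)}.\label{eq:noise}
\end{align}
\end{lem}

\begin{proof}
Let $\h=\that-\ts$. Sparsity gives
$\|\ts\|_1-\|\that\|_1\le2\sqrt s\|\h\|_2-\|\h\|_1$. Expanding \eqref{eq:opt}
and using \eqref{eq:noise}, we obtain
\[
\tfrac1n\|\X\h\|_2^2\le\lambda\big(5\sqrt s\|\h\|_2-\|\h\|_1\big).
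\]
Hence $\|\h\|_1\le5\sqrt s\|\h\|_2$ and $\|\h\|_{(s)}\le6\|\h\|_2$. By
\eqref{eq:re}, the left-hand side is then at least
$\frac{\kappa_0}2\|\h\|_2^2$, and \eqref{eq:err} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $t=\delta s\log(ed/s)$. Then $\delta\log d\le t\le n$ and $|\N|\le e^{3t}$.
We verify \eqref{eq:re} and \eqref{eq:noise} on the intersection of five events,
each of which fails with probability at most $d^{-\delta}$.

\medskip\noindent\textbf{\textsf{Step 1. Verifying \eqref{eq:re}.}}
Let $\bm A=\frac1n\X^\top\X-\Sg$. By Bernstein's inequality with $z=8t$ and a
union bound,
\[
\max_{\bm u,\bv\in\N}|\bm u^\top\bm A\bv|\lesssim\sigma^2\sqrt{t/n}
\]
with probability at least $1-e^{-t}$. Applying Lemma~\ref{lem:net} in each
argument and using $n\ge C\sigma^4t/\kappa_0^2$ gives \eqref{eq:re}. In
particular,
\begin{equation}\label{eq:up}
\|\X\bv\|_2^2\le2n\,\bv^\top\Sg\bv\qquad\text{for all $s$-sparse }\bv.
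\end{equation}

\noindent\textbf{\textsf{Step 2. Bounding the Truncated Noise.}}
Since $e^u\le1+2u$ on $[0,1]$, we have
$\E\exp(\|\et\|_2^2/\zeta^2)\le\exp(2nm^2/\zeta^2)$. By Markov's inequality,
with probability at least $1-d^{-\delta}$,
\begin{equation}\label{eq:eps}
\|\et\|_2^2\le2nm^2+\zeta^2\delta\log d\lesssim nm^2 .
\end{equation}
Given $\bm\epsilon$, the $\x_k^\top\bv$ are independent, zero-mean and
sub-Gaussian. So Hoeffding's inequality with $z=5t$ shows that, outside a
further event of probability at most $e^{-t}$,
\begin{equation}\label{eq:I1}
|\ip{\et}{\X\bv}|\lesssim\sigma\|\et\|_2\sqrt t\lesssim\sigma m\sqrt{nt}
\qquad\text{for all }\bv\in\N.
\end{equation}

\noindent\textbf{\textsf{Step 3. Bounding the Truncation Remainder.}}
We first show that no small set of rows of $\X$ carries much mass. Let
$a=\sqrt{n/t}$ and $\bv\in\N$, and put $Z_k=((\x_k^\top\bv)^2/\sigma^2-a)_+$.
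As $e^{-a}\le a^{-2}$, we have $\E e^{Z_k}\le1+2e^{-a}\le e^{2t/n}$. By Markov's
inequality, with probability at least $1-e^{-t}$ we have $\sum_kZ_k\le6t$ for
all $\bv\in\N$. On this event,
\begin{equation}\label{eq:rows}
\|\X_J\bv\|_2^2\le\sigma^2(6t+a|J|)
\qquad\text{for all }\bv\in\N\text{ and all }J\subset\{1,\dots,n\}.
\end{equation}

Now take any $\ts\in\mathcal K$. The map $u\mapsto\T(u)-u$ is $1$-Lipschitz, so
$|r_k|\le|\x_k^\top\ts|$. Moreover, $r_k=0$ outside the set
\[
J=\{k:|\x_k^\top\ts|+|\widetilde\epsilon_k|\ge\zeta\},
\]
because there neither $\epsilon_k$ nor $\x_k^\top\ts+\epsilon_k$ is truncated.
By \eqref{eq:up} and \eqref{eq:eps},
\[
|J|\le\frac{2\|\X\ts\|_2^2+2\|\et\|_2^2}{\zeta^2}
\lesssim\frac{nm^2}{\zeta^2}\lesssim\delta\log d\le t.
\]
Use \eqref{eq:rows}, together with Lemma~\ref{lem:net} for the seminorm
$\|\X_J\,\cdot\,\|_2$ and $\|\ts\|_{(s)}\le2R$. For all $\bv\in\N$ this gives
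\begin{equation}\label{eq:I2}
|\ip{\bm r}{\X\bv}|\le\|\X_J\ts\|_2\|\X_J\bv\|_2
\le4\sigma^2R(6t+a|J|)\lesssim\sigma^2R\sqrt{nt}.
\end{equation}

\noindent\textbf{\textsf{Step 4. Bounding the Quantization Noise.}}
Set
\[
t'=\delta s\log W\ge t,\qquad
\eta=\Delta\sqrt{\frac{\delta s}n},\qquad
\rho=\frac{\Delta\delta s}{n\sqrt{\kappa_1}}.
\]
In case (a), let $\mathcal G=\{\ts\}$. In case (b), let $\mathcal G$ be the
union, over all supports $S$ of size $s$, of $\rho$-nets of
$\mathcal K\cap\R^S$ given by the volumetric bound. In both cases
$|\mathcal G|\le W^s\le e^{t'}$. For $\bm\theta'\in\mathcal G$, write
$\yt'=\T(\X\bm\theta'+\bm\epsilon)$.

Condition on $(\X,\bm\epsilon)$. For $\bm\theta'\in\mathcal G$ and
$\bm b=\pm\X\bv$ with $\bv\in\N$, the input $\yt'+\eta\sgn\bm b$ is then
deterministic. There are at most $2e^{4t'}$ such pairs $(\bm\theta',\bm b)$. By
Section~\ref{sec:dither} and Hoeffding's inequality with $z=3t'$, with
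probability at least $1-e^{-t}$ all of them satisfy
\[
\ip{\bm\xi(\yt'+\eta\sgn\bm b)}{\bm b}\le\Delta\|\bm b\|_2\sqrt{3t'}.
\]
Given $\ts$, choose $\bm\theta'\in\mathcal G$ such that $\ts-\bm\theta'$ is
$s$-sparse with Euclidean norm at most $\rho$. Since $\T$ is $1$-Lipschitz,
\eqref{eq:up} gives $\|\yt-\yt'\|_2\le\rho\sqrt{2n\kappa_1}=\eta\sqrt{2\delta s}$.
Lemma~\ref{lem:shift} and \eqref{eq:up} now yield, for all $\bv\in\N$,
\begin{equation}\label{eq:I3}
|\ip{\bm\xi(\yt)}{\X\bv}|
\le\Delta\|\X\bv\|_2\big(\sqrt{3t'}+4\sqrt{\delta s}\big)
\lesssim\sigma\Delta\sqrt{nt'}.
\end{equation}

Finally, add \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3} according to
\eqref{eq:dec}, and note that $t\lesssim\delta s\log d$. For large $C$ we obtain
$\frac1n|\ip{\yd-\X\ts}{\X\bv}|\le\lambda_0\sqrt s/4$ on $\N$.
Lemma~\ref{lem:net} turns this into \eqref{eq:noise}, and Lemma~\ref{lem:lasso}
gives \eqref{eq:err}. In case (b), none of the five events depends on $\ts$, so
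the conclusion is uniform. \qed

\subsection{Proofs of Corollaries \ref{cor:fixed} and \ref{cor:unif}}

For Corollary~\ref{cor:fixed}, take $m=M^{1/(2l)}$ and $R=m/\sqrt{\kappa_0}$.
Then
\[
(\ts)^\top\Sg\ts+\E\epsilon_k^2=\E(\x_k^\top\ts+\epsilon_k)^2\le m^2,
\]
so $\ts\in\mathcal K$ and $\E\epsilon_k^2\le m^2$. Since $\kappa_0\le\sigma^2$,
the stated $\lambda$ is at least $\lambda_0$, and Theorem~\ref{thm:main}(a)
applies.

For Corollary~\ref{cor:unif}, take $R=R_0$ and $m=(1+R_0)(\sigma+M^{1/(2l)})$,
so that $\mathcal K$ contains all the signals in question. The assumption on $n$
implies the one in Theorem~\ref{thm:main}. As $n\ge\delta s$, we have
$W\le ed/s+2eR_0\sqrt{\mathscr W}$, so $\log W\lesssim\log\mathscr W$. Apply
Theorem~\ref{thm:main}(b) with $\lambda=\lambda_0$. \qed

\section{Proofs in Section \ref{sec:other}}\label{app:other}

This appendix uses two further standard inequalities.

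\begin{lem}[{Matrix Bernstein, from \cite[Thm.~6.2]{T}}]\label{lem:mb}
Let $\bm Y_1,\dots,\bm Y_n$ be i.i.d.\ copies of a symmetric random matrix
$\bm Y$ of size at most $2d$. Suppose that either {\rm(i)}
$\|\bm Y\|_{op}\le B$ and $\|\E\bm Y^2\|_{op}\le V^2$, or {\rm(ii)} $\E\bm Y=0$
and $\|\E\bm Y^q\|_{op}\le\frac{q!}2V^2B^{q-2}$ for all integers $q\ge2$. Then
$\|\frac1n\sum_k\bm Y_k-\E\bm Y\|_{op}\lesssim V\beta+B\beta^2$ with probability
at least $1-d^{-\delta-2}$.
\end{lem}

\begin{lem}[Contraction with an Offset, \cite{MZ}]\label{lem:con}
Let $\omega_k$ be independent uniform signs, let $\phi$ be $L$-Lipschitz on an
interval $I$, and let $(\bm u,c)$ range over a bounded subset of $I^n\times\R$.
Then $\E\sup\{\sum_k\omega_k\phi(u_k)+c\}\le\E\sup\{L\sum_k\omega_ku_k+c\}$.
\end{lem}

We omit the index $k$ when discussing a single sample.

\subsection{Proof of Theorem \ref{thm:cov}}

Given $\x$, the entries of $\dot\x-\widetilde\x$ are independent and zero-mean,
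with variance $\Delta^2/4$ and magnitude at most $\frac32\Delta$. Thus
$\E\widehat{\bm\Sigma}=\E\widetilde\x\widetilde\x^\top$.

(a) Since
$|x_ix_j-\widetilde x_i\widetilde x_j|\le(x_i^4+x_j^4)/\zeta^2$, each entry has
bias at most $2M/\zeta^2\lesssim\mathscr L\beta$. Apply Lemma~\ref{lem:mb}(i) to
the scalar $\dot x_i\dot x_j$, with $V\lesssim\mathscr L$ and
$B\lesssim\zeta^2+\Delta^2\lesssim\mathscr L/\beta$. Then take a union bound
over the $d^2$ entries.

(b) For unit $\bv$, the Cauchy--Schwarz and Markov inequalities bound the bias:
\[
0\le\E[(\bv^\top\x)^2-(\bv^\top\widetilde\x)^2]
\le\sqrt{M\,\PP(\|\x\|_4>\zeta)}\le M\sqrt d/\zeta^2
\lesssim\mathscr L\beta\sqrt d.
\]
Let $\bm Y=\dot\x\dot\x^\top$. For all unit $\bv$ we have
$\E(\bv^\top\dot\x)^4\lesssim\mathscr L^2$, and hence
$\bv^\top\E\bm Y^2\bv=\sum_i\E\dot x_i^2(\bv^\top\dot\x)^2\lesssim d\mathscr L^2$.
Also $\|\bm Y\|_{op}\lesssim\sqrt d\,\zeta^2+d\Delta^2
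\lesssim\mathscr L\sqrt d/\beta$. Apply Lemma~\ref{lem:mb}(i).

(c) On the event in (a), $\|\widehat{\bm\Sigma}-\Sg\|_\infty\le\mu/2$. So
$\widehat{\bm\Sigma}_s-\Sg$ vanishes wherever $\Sg$ does, and its entries have
magnitude at most $3\mu/2$. It is symmetric, so its operator norm is at most its
largest absolute column sum, which is at most $3s\mu/2$. \qed

\subsection{Proof of Theorem \ref{thm:ht}}

We have $\E\widetilde x_i\dot y=\E\widetilde x_i\widetilde y$ and
$\E[(\x^\top\ts+\epsilon)\x]=\Sg\ts$. Repeat the proof of
Theorem~\ref{thm:cov}(a) for the products $\widetilde x_i\widetilde x_j$ and
$\widetilde x_i\dot y$. With probability at least $1-2d^{-\delta}$, this gives
\[
\|\tfrac1n\widetilde\X^\top\widetilde\X-\Sg\|_\infty\lesssim\sqrt M\beta,\qquad
\|\tfrac1n\widetilde\X^\top\yd-\Sg\ts\|_\infty\lesssim(\sqrt M+\Delta^2)\beta.
\]
Hence $\frac1n\|\widetilde\X^\top(\yd-\widetilde\X\ts)\|_\infty\le\lambda/2$.
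Since $\|\bv\|_1\le\sqrt s\|\bv\|_{(s)}$ and
$s\sqrt M\beta\le\kappa_0/\sqrt{C_1}$, both \eqref{eq:re} and \eqref{eq:noise}
hold with $\widetilde\X$ in place of $\X$. Apply Lemma~\ref{lem:lasso}. \qed

\subsection{Proof of Theorem \ref{thm:mc}}

\noindent\textbf{\textsf{Step 1. Bounding the Noise.}}
Let $w_k=\dot y_k-\ip{\X_k}{\Ts}$ and $\bm Y=w\bm D$, where
$\bm D=\left(\begin{smallmatrix}0&\X\\ \X^\top&0\end{smallmatrix}\right)$. The
eigenvalues of $\bm D$ are $0$ and $\pm1$, and $\E\bm D^2=\bm I_{2d}/d$. So
$\|\E\bm Y^q\|_{op}\le d^{-1}\max_{\X}\E(|w|^q\mid\X)$ for $q\ge2$.

In case (a), Lemma~\ref{lem:mb}(ii) applies with $V\lesssim K/\sqrt d$ and
$B\lesssim K$. In case (b), Lemma~\ref{lem:mb}(i) applies with
$V\lesssim K/\sqrt d$ and $B\lesssim\zeta+K$. There, $|\T(y)-y|\le y^2/\zeta$
also gives
\[
\|\E\bm Y\|_{op}\le\frac1d\max_{\X}|\E(w\mid\X)|\le\frac{\alpha^2+M}{d\zeta}
\lesssim\frac{K\beta}{\sqrt d}.
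\]
As $\beta\sqrt d\lesssim1$, in both cases
$\|\frac1n\sum_kw_k\X_k\|_{op}\le\lambda/2$ with probability at least
$1-d^{-\delta}$.

\medskip\noindent\textbf{\textsf{Step 2. Verifying Restricted Strong Convexity.}}
Let $\bm S=\frac1n\sum_k\omega_k\X_k$ with independent uniform signs $\omega_k$.
The argument of Step~1 gives some $\mu\asymp\alpha\beta/\sqrt d$ with
$\PP(8\alpha\|\bm S\|_{op}>\mu)\le d^{-\delta-2}$. With all suprema taken over
$\|\bm U\|_\infty\le2\alpha$, define
\[
F=\sup_{\bm U}\Big\{\frac{\|\bm U\|_F^2}{d^2}
-\frac1n\sum_k\ip{\X_k}{\bm U}^2-\mu\|\bm U\|_{nu}\Big\}\ge0 .
\]
Note that $\E\ip{\X_k}{\bm U}^2=\|\bm U\|_F^2/d^2$. Symmetrize, assigning half
of the penalty to the sample and half to its independent copy. Then apply
Lemma~\ref{lem:con} to $\phi(u)=u^2$ on $[-2\alpha,2\alpha]$:
\[
\E F\le\E\sup_{\bm U}\Big\{\frac2n\sum_k\omega_k\ip{\X_k}{\bm U}^2
-\mu\|\bm U\|_{nu}\Big\}
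\le\E\sup_{\bm U}\big\{8\alpha\ip{\bm S}{\bm U}-\mu\|\bm U\|_{nu}\big\}.
\]
The last supremum is always at most $16\alpha^2$, and it is zero when
$8\alpha\|\bm S\|_{op}\le\mu$. So $\E F\le16\alpha^2d^{-\delta-2}$. By Markov's
inequality, $F\le16\alpha^2/d^2$ with probability at least $1-d^{-\delta}$.

\medskip\noindent\textbf{\textsf{Step 3. Bounding the Estimation Error.}}
Write $\bH=\bH_1+\bH_2$, where $\bH_2$ is the projection of $\bH$ onto the
matrices whose row and column spaces are orthogonal to those of $\Ts$. Then
$\bH_1$ has rank at most $2r$, $\|\bH_1\|_F\le\|\bH\|_F$, and
$\|\Ts+\bH_2\|_{nu}=\|\Ts\|_{nu}+\|\bH_2\|_{nu}$. It follows that
$\|\Ts\|_{nu}-\|\widehat{\bm\Theta}\|_{nu}\le2\sqrt{2r}\|\bH\|_F-\|\bH\|_{nu}$.
Optimality and Step~1 now give
\[
\frac1n\sum_k\ip{\X_k}{\bH}^2\le\lambda\big(6\sqrt r\|\bH\|_F-\|\bH\|_{nu}\big),
\]
so $\|\bH\|_{nu}\le6\sqrt r\|\bH\|_F$. Since $\|\bH\|_\infty\le2\alpha$, Step~2
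yields
\[
\frac{\|\bH\|_F^2}{d^2}\le6\sqrt r(\lambda+\mu)\|\bH\|_F+\frac{16\alpha^2}{d^2},
\qquad\text{hence}\qquad
\frac{\|\bH\|_F}d\le6d\sqrt r(\lambda+\mu)+\frac{4\alpha}d.
\]
The upper bound on $n$ gives $1/d\lesssim r\beta\le\beta\sqrt{rd}$, which
completes the proof. \qed

\end{document}
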